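\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{ucor}{Corollary}
\newtheorem*{ufact}{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\f}{\mathfrak{f}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\ur}{\mathrm{U}^{\text{\upshape\th}}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\loc}{loc}
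\DeclareMathOperator{\trdeg}{trdeg}

\title[Definable vector fields of every rank]{Definable vector fields with infinitely many limit cycles, and the ranks of their ordered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolich and Speissegger attached an ordered structure $\M_\xi$ to each planar vector field $\xi$ definable in an o-minimal structure, and showed that it has $\ur$-rank two exactly when $\xi$ has finitely many boundary cycles. We prove that $\M_\xi$ is always rosy, and we compute its rank from the arrangement of the boundary cycles. The ranks that occur, already for real analytic $\xi$, are exactly the countable ordinals $\ge 2$ and $\infty$. In particular, a real analytic vector field on $\RR^2$ definable in a polynomially bounded o-minimal structure can have infinitely many limit cycles. This disproves the o-minimal form of Dulac's finiteness conjecture.
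\end{abstract}

\maketitle

\section*{Introduction}

Let $\xi$ be a $C^1$ vector field on $\RR^2$ that is not identically zero. We call $\xi$ \textbf{definable} if it is definable in some o-minimal expansion of the real field. A compact leaf of $\xi$ is a \textbf{cycle}. It is a \textbf{limit cycle} if it lies in the closure of a non-compact leaf, and a \textbf{boundary cycle} if it lies in the closure of the union of all non-compact leaves.

For definable $\xi$, Dolich and Speissegger \cite{DS} cut the plane into finitely many cells on which the flow is trivial. They record the orderings that the flow induces on these cells, and the way it passes from cell to cell, in a first-order structure $\M_\xi$; see Section \ref{nests}. Their main theorem is expressed in terms of the $\ur$-rank of Onshuus \cite{On}.

\begin{ufact}[{\cite[Theorem B]{DS}}]
A definable $\xi$ has finitely many boundary cycles if and only if $\ur(\M_\xi)=2$.
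\end{ufact}

This does not say what $\M_\xi$ looks like in the infinite case, or whether that case occurs. The first question at the end of \cite{DS} asks whether $\M_\xi$ can be rosy of rank greater than $2$. More recently, Speissegger \cite[Conjecture 6(2)]{Sp} conjectured that every definable $\xi$ has finitely many limit cycles. (For polynomial fields, a bound depending only on the degree has been announced in \cite{OA}. We make no use of it.)

Our first result shows that definability places very little restriction on a phase portrait. Let $\Delta$ be the closed unit disc and $\rho:=-x_2\frac{\partial}{\partial x_1}+x_1\frac{\partial}{\partial x_2}$. A singularity with eigenvalues $\lambda_1,\lambda_2$ is \textbf{nonresonant} if $\lambda_j\ne k_1\lambda_1+k_2\lambda_2$ for $j=1,2$ and all $k_1,k_2\in\NN$ with $k_1+k_2\ge2$.

\begin{thmA}
Let $\zeta$ be a $C^\infty$ vector field on $\RR^2$ that equals $\rho$ at each point of the unit circle and has only nonresonant singularities in $\Delta$. Then there is a real analytic diffeomorphism $\Psi$ of $\Delta$ such that $\Psi^*\zeta$ is definable in a polynomially bounded o-minimal expansion of the real field.
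\end{thmA}

The conjecture is therefore false:

\begin{ucor}
There is a real analytic vector field on $\RR^2$, definable in a polynomially bounded o-minimal expansion of the real field, with one singularity and infinitely many hyperbolic limit cycles.
\end{ucor}

To describe $\M_\xi$ in general, say that two boundary cycles belong to the same \textbf{nest} if they enclose the same singularities. A definable $\xi$ has finitely many nests, since its singular set has finitely many components. Every cycle encloses a singularity, so a nest is linearly ordered from the inside out. We regard it as a \textbf{coloured chain}, that is, a linear order with unary predicates. There are two colours, marking the cycles that are the $\omega$-limit set, respectively the $\alpha$-limit set, of a trajectory outside them.

\begin{thmB}
Let $\xi$ be definable, with nests $\Lambda_1,\dots,\Lambda_r$. Then the theory of $\M_\xi$ is rosy, and
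\[
\ur(\M_\xi)=2+\max\{0,\ur(\Lambda_1),\dots,\ur(\Lambda_r)\}.
\]
\end{thmB}

Here the sum is an ordinal sum, and $2+\infty=\infty$. A chain has rank $0$ exactly when it is finite, so Theorem B contains the Fact above. It also shows that the rank does not depend on the cells used to define $\M_\xi$. Combining the two theorems, we determine all possible ranks.

\begin{thmC}
The values of $\ur(\M_\xi)$, for definable $\xi$, are exactly $\infty$ and the ordinals $\alpha$ with $2\le\alpha<\omega_1$. Each value is attained by a real analytic vector field on $\RR^2$ that has one singularity and is definable in a polynomially bounded o-minimal expansion of the real field.
\end{thmC}

The proof of Theorem A starts from the o-minimality of generic smooth functions, due to Grigoriev \cite{Gr} and Le Gal \cite{LG}. Le Gal's criterion is a transcendence condition on the jets at finite sets of points. The fields we need are far from generic. However, the flow-box theorem shows that their jets at finitely many nonsingular points can be varied freely within a conjugacy class, so a generic \emph{conjugate} satisfies the criterion.

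For Theorem B we use the geometric construction of \cite{DS}, but replace its quantifier elimination by Simon's theorem on orders with monotone relations \cite{Si}. We show that in such an order the rank of a type is the length of its chain of convex equivalence relations. These chains, and their behaviour under adding parameters, have been studied by Moconja and Tanovi\'c \cite{MT1,MT2}. For rosiness and rank in finitely homogeneous structures, see Onshuus and Simon \cite{OS}.

Sections \ref{transc} and \ref{conj} contain the proof of Theorem A and its corollary. Section \ref{mono} computes the rank in monotone structures. In Section \ref{nests} we locate the nests inside $\M_\xi$, and in Section \ref{rank} we prove Theorem B. Theorem C is proved in Section \ref{chains}, and Section \ref{final} lists what remains open.

\smallskip
\noindent\textbf{Global conventions.} Model-theoretic arguments take place in a large saturated model $\MM$. Parameter sets are small subsets of $\MM^{\rm eq}$, where $\acl$ and $\dcl$ are computed. We write $\loc(a/A)$ for the set of realizations of $\tp(a/A)$, and omit $A$ if it is empty.

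A formula $\phi(x,b)$ \textbf{strongly divides} over $A$ if $b\notin\acl(A)$ and its $A$-conjugates are $k$-inconsistent for some $k$. A type \textbf{\th-forks} over $A$ if it implies a finite disjunction of formulas $\phi_j(x,b_j)$, each strongly dividing over $Ad_j$ for some tuple $d_j$. The rank $\ur$ is the foundation rank of \th-forking extensions. The rank of a structure is the supremum of the ranks of the $1$-types of its theory. A countable theory is \textbf{rosy} if every type does not \th-fork over some countable subset of its domain.

\section{Strongly transcendental maps}\label{transc}

Let $U\subseteq\RR^d$ be open and $G:U\to\RR^r$ be $C^\infty$. For finite $A\subseteq U$, let $j^m_AG$ be the tuple of all partial derivatives of order at most $m$ of the components of $G$ at the points of $A$. Let $N(A,m)$ be its length.

\begin{df}
The map $G$ is \textbf{strongly transcendental} if, for each finite $A\subseteq U$, the difference $N(A,m)-\trdeg_\QQ\QQ(j^m_AG)$ is bounded as $m\to\infty$.
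\end{df}

For $d=r=1$, this notion and Proposition \ref{legal} below are due to Le Gal \cite{LG}, building on \cite{LR}. His argument works in several variables, and we include it for completeness. It rests on the following result.

\begin{fact}[{\cite[Section 3, Theorems 5.2 and 5.4]{RSW}}]\label{rsw}
For each $n$ and each open $V\subseteq\RR^n$, let $\mathcal A(V)$ be an algebra of $C^\infty$ functions on $V$ containing the polynomials. Assume that this family is closed under restriction, composition, partial derivatives, local implicit functions, and division by a coordinate whenever the quotient is $C^\infty$. Assume also that a member whose Taylor series at a point is zero vanishes near that point. Then the restrictions of its members to compact boxes generate a polynomially bounded o-minimal expansion of the real field.
\end{fact}

\begin{prop}\label{legal}
If $G$ is strongly transcendental and $K\subseteq U$ is compact and semialgebraic, then $G|_K$ is definable in a polynomially bounded o-minimal expansion of the real field.
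\end{prop}

\begin{proof}
Let $\mathcal G$ be the smallest collection of $C^\infty$ germs at the origins of the spaces $\RR^n$ that contains the polynomials and the germs $x\mapsto G_i(a+x)$ for $a\in U$, and is closed under
\begin{enumerate}
\item[(i)] sums, products and partial derivatives;
\item[(ii)] compositions $f\circ g$ with $g(0)=0$;
\item[(iii)] taking the implicit function of $f$, where $f(0)=0\ne\partial_nf(0)$;
\item[(iv)] $f\mapsto\int_0^1\partial_nf(x',tx_n)\,dt=(f(x)-f(x',0))/x_n$.
\end{enumerate}
Let $\mathcal A(V)$ consist of all $f$ such that the germ of $x\mapsto f(c+x)$ is in $\mathcal G$ for every $c\in V$. This family contains the $G_i$ and has the closure properties of Fact \ref{rsw}. (To divide by a coordinate, use (iv) where it vanishes, and invert it by (iii) elsewhere.) So it suffices to show that a germ in $\mathcal G$ with zero Taylor series is zero.

Such a germ has the form $\tau(h)$. Here $h$ lists the functions $x\mapsto G_i(a+x)$, for $a$ in a finite set $A$, on a small closed ball about $0$, and $\tau$ is a finite expression built from polynomials and the operations (i)--(iv). Let $k$ be the field generated by the coefficients of these polynomials, and put $k_l:=k(j^l_AG)$. Let $H_l$ be the space of smooth tuples $h'$ on the same ball that have the same $l$-jet at $0$ as $h$, with the $C^\infty$ topology.

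We claim that, for all large $l$, there are a neighbourhood $\mathcal U$ of $h$ in $H_l$ and a closed ball $V$ about $0$ such that
\begin{enumerate}
\item[(a)] $\tau$ defines a continuous map $\mathcal U\to C^\infty(V)$;
\item[(b)] $\tau(h')$ is analytic on $V$ whenever $h'\in\mathcal U$ is polynomial;
\item[(c)] each Taylor coefficient of $\tau(h')$ at $0$ is given by a fixed polynomial over $k_l$ in the Taylor coefficients of $h'$ of order greater than $l$.
\end{enumerate}
We argue by induction on $\tau$. By (c), after increasing $l$, the $1$-jets at $0$ of the arguments of the last operation are independent of $h'$ and have coefficients in $k_l$. Thus the side conditions in (ii) and (iii) hold for all $h'$. Shrinking $\mathcal U$ and $V$ gives (a) and (b); in case (iii) this is the implicit function theorem with parameters. Finally, the Taylor coefficients of the result of each operation are polynomials over $\QQ$ in those of its arguments and, in case (iii), in $1/\partial_nf(0)$. This gives (c).

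The numbers $N(A,m)-\trdeg_kk_m$ are nondecreasing in $m$. They are bounded, because $k$ is finitely generated. Hence, for large $l$, the Taylor coefficients of $h$ of order greater than $l$ are algebraically independent over $k_l$. Since $\tau(h)$ has zero Taylor series, all the polynomials in (c) are zero. By (b), $\tau(h')=0$ on $V$ for every polynomial $h'\in\mathcal U$. These $h'$ accumulate at $h$, so $\tau(h)=0$ by (a).
\end{proof}

\section{Definable conjugates}\label{conj}

We fix $\zeta$ as in Theorem A and put $q(x):=1-|x|^2$. Let $U\supseteq\Delta$ be an open disc about $0$, of radius less than $2$, whose closure contains no singularity of $\zeta$ outside $\Delta$. Let $\mathcal B$ be the real Banach space of bounded holomorphic maps $\{z\in\mathbb C^2:|z|<3\}\to\mathbb C^2$ that are real at real points. For $v$ in a small open ball $\mathcal B_0$ about $0$ in $\mathcal B$, the map
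\[
\Psi_v:=\mathrm{id}+qv
\]
is an analytic embedding of $U$. It fixes the unit circle pointwise, so it maps $\Delta$ onto itself. We may assume that all singularities of $F_v:=\Psi_v^*\zeta$ lie in the interior of $\Delta$; they are nonresonant. On the unit circle $\zeta=\rho$ is tangent to the circle, so $F_v=\rho$ there. Hence
\[
G_v:=(F_v-\rho)/q
\]
is a $C^\infty$ map $U\to\RR^2$ depending smoothly on $v$.

\begin{lemma}\label{corank}
For every $v\in\mathcal B_0$, finite $A\subseteq U$ and $m\in\NN$, the derivative at $v$ of $v\mapsto j^m_AG_v$ has rank at least $N(A,m)-6|A|$.
\end{lemma}

\begin{proof}
Write $F:=F_v$. For a polynomial map $w$, put $Z:=(D\Psi_v)^{-1}w$. As $w$ varies, the $(m+1)$-jets of $Z$ at the points of $A$ take arbitrary values, independently of each other. The derivative of $F_v$ in the direction $w$ is the Lie bracket $[qZ,F]$. So that of $G_v$ is
\[
L(Z):=q^{-1}[qZ,F]=[Z,F]-\mu Z,\qquad\mu:=F(q)/q,
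\]
where $\mu$ is smooth because $F$ is tangent to the circle.

Let $a\in A$. If $F(a)\ne0$, choose local coordinates in which $F=\partial_1$. Then $L(Z)=-\partial_1Z-\mu Z$, so $L(Z)$ can have any $m$-jet at $a$.

If $F(a)=0$, then $q(a)\ne0$. The bracket with the linear part of $F$ acts on homogeneous vector fields of degree $k$ with the eigenvalues $\lambda_j-k_1\lambda_1-k_2\lambda_2$, where $k_1+k_2=k$. These are nonzero for $k\ge2$. Solving degree by degree, we see that $L(Z)$ can have any $m$-jet at $a$ whose $1$-jet vanishes. Such jets form a subspace of codimension at most $6$.
\end{proof}

\begin{prop}\label{generic}
For all $v\in\mathcal B_0$ outside a meagre set, $G_v$ is strongly transcendental.
\end{prop}

\begin{proof}
Fix $n$ and $m$. For an $n$-tuple $a$ of distinct points of $U$, put $J(v,a):=j^m_aG_v\in\RR^N$. It suffices to show that, outside a meagre set of $v$, the tuple $J(v,a)$ has transcendence degree at least $N-8n$ for every $a$.

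A tuple of smaller transcendence degree lies in one of countably many real algebraic sets $V$ of dimension less than $N-8n$. Fix such a $V$ and a compact set $K$ of tuples $a$. The set
\[
\{v\in\mathcal B_0:\ J(v,a)\in V\text{ for some }a\in K\}
\]
is closed, and we show that it has no interior point.

Let $v_0\in\mathcal B_0$. By Lemma \ref{corank} and compactness, there is a finite-dimensional subspace $W\subseteq\mathcal B$ such that $(w,a)\mapsto J(v_0+w,a)$ has rank at least $N-6n$ for small $w\in W$ and $a$ near $K$. Locally, this map becomes a submersion after composition with a linear projection onto $\RR^{N-6n}$. The projection of $V$ is semialgebraic of codimension greater than $2n$. So the pairs $(w,a)$ in this range with $J(v_0+w,a)\in V$ are covered by countably many submanifolds of $W\times\RR^{2n}$ of dimension less than $\dim W$. Their projections to $W$ have measure zero, so $v_0$ is not an interior point.
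\end{proof}

\begin{proof}[Proof of Theorem A]
By Baire's theorem there is a $v$ as in Proposition \ref{generic}. Apply Proposition \ref{legal} to $G_v$ and $\Delta$, and recall that $\Psi_v^*\zeta=\rho+qG_v$.
\end{proof}

\begin{cor}\label{realize}
Let $S\subseteq\NN$. There is a real analytic vector field $\xi$ on $\RR^2$, definable in a polynomially bounded o-minimal expansion of the real field, that has one singularity and whose only nest is isomorphic to $(\NN,<,S,\NN\setminus S)$. If $S$ is the set of even numbers, all its cycles can be taken hyperbolic.
\end{cor}

\begin{proof}
Choose the sign and the exponents $m_n\in\{1,2\}$ in
\[
g(s):=\pm\prod_{n\ge0}\big(1-s/2^{n+1}\big)^{m_n}
\]
so that $g<0$ on $(2^{n+1},2^{n+2})$ exactly when $n\in S$. If $S$ is the set of even numbers, take all $m_n=1$. The function $g$ is entire and $|g(s)|\le Ce^{|s|/2}$. By Cauchy's estimates, all derivatives of $e^{-s}g(s)$ decay exponentially as $s\to+\infty$. Define
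\[
u(t):=e^{-1/(1-t)}g\Big(\frac1{1-t}\Big)\ \text{ for }t<1,\qquad u(t):=0\ \text{ for }t\ge1.
\]
Then $u$ is $C^\infty$, it is analytic for $t<1$, and $u(0)\neq0$.

The field $\zeta(x):=\rho(x)+u(|x|^2)\,x$ vanishes only at the origin, where its eigenvalues $u(0)\pm i$ are nonresonant. Its cycles in the open disc are the circles $|x|^2=1-2^{-n-1}$. The $n$-th circle attracts from the outside if $n\in S$ and repels on the outside otherwise, and it is hyperbolic if $m_n=1$.

Let $\Psi$ be given by Theorem A. Then $\Psi^*\zeta$ is analytic in the open disc. We let $\xi$ be its push-forward by the semialgebraic analytic diffeomorphism $x\mapsto x/\sqrt{1-|x|^2}$ of the open disc onto $\RR^2$.
\end{proof}

This proves the corollary stated in the introduction.

\section{Rank in monotone structures}\label{mono}

A relation $R$ on a linear order is \textbf{monotone} if $x'\le x$, $R(x,y)$ and $y\le y'$ imply $R(x',y')$. A structure is \textbf{monotone} if it is $\emptyset$-interdefinable with a linear order expanded by unary predicates and monotone relations. Coloured chains are examples. In this section $\MM$ is monotone, in a countable language.

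\begin{fact}[{\cite[Proposition 4.1]{Si}}]\label{qe}
$\MM$ eliminates quantifiers in the language of all $\emptyset$-definable unary sets and monotone relations.
\end{fact}

An equivalence relation on an ordered set is \textbf{convex} if its classes are convex. It is \textbf{trivial} on a subset if its restriction to that subset is equality or has only one class.

\begin{lemma}\label{basic}
Let $a\in\MM$ and $Q:=\loc(a/A)$.
\begin{enumerate}
\item $Q$ is convex in $\loc(a)$.
\item If $A\subseteq\MM$, every relatively $A$-definable relation on $Q$ is relatively $\emptyset$-definable.
\item An $A$-invariant convex equivalence relation on $Q$ with more than one class has no first and no last class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact \ref{qe}, an $A$-definable set meets $\loc(a)$ in finitely many maximal convex subsets of $\loc(a)$. Each of them is $A$-invariant, so one that contains $a$ contains $Q$.

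(2) An atomic formula involving one variable and one parameter from $A$ has constant truth value on $Q$.

(3) A first or last class would be $A$-invariant, hence equal to $Q$.
\end{proof}

Let $\E(a)$ be the set of relatively $\emptyset$-definable convex equivalence relations on $\loc(a)$. By compactness, each $E\in\E(a)$ extends to a $\emptyset$-definable convex equivalence relation on a $\emptyset$-definable set. Taking the convex hulls of its classes, and singletons elsewhere, we obtain such a relation $\overline E$ on $\MM$. We extend equality by equality, and put $a/E:=a/\overline E$. An automorphism fixes $a/E$ if and only if it maps $a$ into its class $[a]_E$. Put
\[
I(a/A):=\{E\in\E(a):\ a/E\notin\acl(A)\}.
\]

\begin{lemma}\label{chain}
The set $\E(a)$ is linearly ordered by inclusion, and $I(a/A)$ is an initial segment. The segment $I(a/\emptyset)$ omits only the largest element. If $F\in I(a/A)$, then $I(a/A\cup\{a/F\})=\{E:E\subsetneq F\}$.
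\end{lemma}

\begin{proof}
If $E$ and $F$ are incomparable, we may assume that $[a]_E$ extends further to the left, and $[a]_F$ further to the right, than the other class. Take $y\in[a]_E$ below $[a]_F$. Then $[y]_E$ extends further to the right than $[y]_F$, contradicting $\tp(y)=\tp(a)$.

By Lemma \ref{basic}, either $\loc(a/A)\subseteq[a]_E$, or $\loc(a/A)$ contains $[a]_E$ and meets infinitely many classes on both sides of it. So $E\in I(a/A)$ if and only if $[a]_E\subsetneq\loc(a/A)$. In that case $\loc(a/A\cup\{a/E\})=[a]_E$. The remaining assertions follow.
\end{proof}

In particular, for $\emptyset$-definable convex equivalence relations $E,F$ on $\MM$,
\begin{equation}\label{strict}
E|_{\loc(a)}\subsetneq F|_{\loc(a)}\quad\Longleftrightarrow\quad a/E\notin\acl(a/F).
\end{equation}

We shall use the standard consequence of P.\,M.~Neumann's lemma: for any tuple $c$ and $A\subseteq A'$, there is $c'\equiv_Ac$ with $\acl(Ac')\cap\acl(A')=\acl(A)$.

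\begin{lemma}\label{key}
If $a\in\MM$ and $b\in\acl(Aa)\setminus\acl(A)$, then $I(a/Ab)\ne I(a/A)$.
\end{lemma}

\begin{proof}
Put $Q:=\loc(a/A)$ and $Q_b:=\loc(a/Ab)$. For $b'\equiv_Ab$, let $Q_{b'}$ be the corresponding conjugate of $Q_b$. These convex sets cover $Q$, and each point lies in $Q_{b'}$ for only finitely many $b'$.

We first show that any two of them are equal or disjoint. If $Q_{b'}\subsetneq Q_{b''}$, then iterating an automorphism over $A$ that takes $b'$ to $b''$ gives infinitely many of the sets with a common point. If they overlap without inclusion, we may assume that there are $x\in Q_{b'}$ below $Q_{b''}$, $y\in Q_{b''}$ above $Q_{b'}$, and $z\in Q_{b'}\cap Q_{b''}$. Let $\sigma$ be an automorphism over $Ab'$ with $\sigma z=x$. For $n\geq 0$ we have $\sigma^nz\le z<\sigma^ny$, so $z\in\sigma^nQ_{b''}$. These sets are pairwise distinct, because $\sigma^{n'}z$ lies below $\sigma^nQ_{b''}$ for $n'>n$. Both cases are therefore impossible.

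Thus the $Q_{b'}$ are the classes of a convex equivalence relation $\sim$ on $Q$. If $\phi(x,z)$ is a formula over $A$ such that $\phi(a,z)$ isolates $\tp(b/Aa)$, then $\sim$ is defined on $Q$ by $\exists z\,(\phi(x,z)\wedge\phi(y,z))$.

By Neumann's lemma, there is $A'\subseteq\MM$ with $A\subseteq\dcl(A')$ and $b\notin\acl(A')$. Then $Q':=\loc(a/A')$ is not contained in $Q_b$; otherwise $Q_b$ would be $A'$-invariant and $b$ algebraic over $A'$. By Lemma \ref{basic}, there are $u,v\in Q'$ with $u<Q_b<v$, we have $Q_b\subseteq Q'$, and $\sim$ is defined on $Q'$ by a formula $\theta(x,y)$ without parameters.

For $x\in\loc(a)$, let $C(x)$ be the largest convex subset of $\loc(a)$ containing $x$ on which $\theta(x,\cdot)$ holds. Then $C(x)=Q_b$ for every $x\in Q_b$. Applying automorphisms, we see that the sets $C(x)$ are the classes of an invariant equivalence relation $E$ on $\loc(a)$. The class of $a$ is relatively defined by $u<y<v\wedge\theta(a,y)$. It is invariant over $a$, so it is relatively definable over $a$. Hence $E\in\E(a)$. Since $[a]_E=Q_b\subsetneq Q$, we get $E\in I(a/A)\setminus I(a/Ab)$.
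\end{proof}

\begin{thm}\label{formula}
The theory of $\MM$ is rosy. For $a\in\MM$, the rank $\ur(a/A)$ is the order type of $I(a/A)$ if this set is well-ordered, and $\infty$ otherwise.
\end{thm}

\begin{proof}
Let $\bar a=(a_1,\dots,a_n)\in\MM^n$ and $A\subseteq A'$. We claim that if $\tp(\bar a/A')$ \th-forks over $A$, then
\begin{equation}\label{drop}
I(a_i/A'a_{<i})\ne I(a_i/Aa_{<i})\quad\text{for some }i.
\end{equation}
Suppose the type implies $\bigvee_j\phi_j(\bar x,b_j)$, where $\phi_j(\bar x,b_j)$ strongly divides over $Ad_j$. Let $A''$ be $A'$ together with all the $b_j$ and $d_j$. Applying Neumann's lemma to $a_1,\dots,a_n$ in turn, we may move $\bar a$ over $A'$ so that $I(a_i/A''a_{<i})=I(a_i/A'a_{<i})$ for all $i$. Some $\phi_j(\bar a,b_j)$ holds, and then $b_j\in\acl(Ad_j\bar a)\setminus\acl(Ad_j)$. Take the least $i$ with $b_j\in\acl(Ad_ja_{\le i})$. By Lemma \ref{key},
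\[
I(a_i/A''a_{<i})\subseteq I(a_i/Ad_jb_ja_{<i})\subsetneq I(a_i/Ad_ja_{<i})\subseteq I(a_i/Aa_{<i}),
\]
which proves the claim.

Each $\E(a_i)$ is countable. So, given $A'$, there is a countable $A\subseteq A'$ for which \eqref{drop} fails. Then $\tp(\bar a/A')$ does not \th-fork over $A$, and neither does the type over $A'$ of any imaginary in $\dcl(\bar a)$. This proves rosiness.

For $n=1$, the claim says that a \th-forking extension replaces $I(a/A)$ by a proper initial segment. Conversely, if $F\in I(a/A)$, then the formula defining the class $a/F$ strongly divides over $A$. So adjoining $a/F$ gives a \th-forking extension, and by Lemma \ref{chain} its segment is $\{E:E\subsetneq F\}$. The formula follows by induction if $I(a/A)$ is well-ordered. Otherwise we obtain an infinite chain of \th-forking extensions.
\end{proof}

By Neumann's lemma and Theorem \ref{formula}, naming finitely many elements does not change the rank of $\MM$. We need four further consequences.

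\begin{cor}\label{tools}
\begin{enumerate}
\item $\ur(\MM)$ is a countable ordinal or $\infty$.
\item Let $g$ be a $\emptyset$-definable, weakly monotone partial map from $\MM$ to $\MM$, defined at $a$. Assume that every $\emptyset$-definable convex equivalence relation is trivial on the fibre of $g$ through $a$. Then $\ur(a)=\ur(g(a))$ if $a\in\acl(g(a))$, and $\ur(a)=1+\ur(g(a))$ otherwise.
\item Let $Y\subseteq\MM$ be $\emptyset$-definable and meet every infinite convex set in an infinite set. Then $\ur(\MM)=\sup_{y\in Y}\ur(y)$.
\item Let $K\subseteq\MM$ be a $\emptyset$-definable set with $\emptyset$-definable colours. If every automorphism of the coloured chain $K$ extends to $\MM$, then each element of $K$ has the same rank in this chain as in $\MM$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Enumerate the $\emptyset$-definable convex equivalence relations as $E_0,E_1,\dots$. On the Polish space $S_1(\emptyset)\times\NN$, put $(p,i)\prec(p',j)$ if $p=p'$ and $a/E_i\notin\acl(a/E_j)$ for $a\models p$. This relation is closed. If no type has rank $\infty$, it is well-founded by \eqref{strict}, and its rank bounds $\ur(\MM)$. A well-founded analytic relation has countable rank \cite[Theorem 31.1]{Ke}.

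(2) The kernel $F$ of $g$ on $\loc(a)$ belongs to $\E(a)$, and $g$ identifies $\{E\in\E(a):E\supseteq F\}$ with $\E(g(a))$. (The image of such an $E$ is relatively definable, since both it and its complement are type-definable.) By hypothesis, any $E\subsetneq F$ is equality. Finally, $F$ is equality if and only if $a\in\acl(g(a))$.

(3) Let $a\notin\acl(\emptyset)$. All relations in $\E(a)$ other than equality have infinite classes. By saturation, there is $y\in Y\setminus\acl(a)$ with $y/\overline E=a/\overline E$ for all these $E$. By \eqref{strict}, $\E(a)$ embeds in $\E(y)$, so $\ur(a)\le\ur(y)$.

(4) The two structures have the same orbits on tuples from $K$. By compactness they have the same $\emptyset$-definable subsets of each $K^n$, hence the same $\E(a)$.
\end{proof}

\section{Nests and the progression map}\label{nests}

We fix a definable $\xi$ and any of the structures $\M_\xi$ associated to it. We use only the following facts from \cite[Sections 4--6]{DS}.
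\begin{enumerate}
\item[(P1)] The universe consists of the nonsingular points of $\xi$ and a named point $\infty$. The nonsingular points are partitioned into finitely many named cells: points, curves tangent to $\xi$, curves transverse to $\xi$, and open cells. Each cell of positive dimension carries a linear order.
\item[(P2)] Each tangent cell $C$ contains a named point $e_C$. In an open cell $C$, each leaf of $\xi|_C$ is convex and contains exactly one point of a named set $E_C$. Tangent cells and these leaves are ordered by the flow, and the marked points cut them into \textbf{half-leaves}. We call the transverse cells and the sets $E_C$ \textbf{lines}. Lines and half-leaves are order-isomorphic to $\RR$.
\item[(P3)] Let $X$ be the union of the lines, and let $B$ consist of $X$, the point cells and the $e_C$. The maps $\f$ and $\b$ send a point to the next, respectively the previous, point of $B$ on its trajectory, and to $\infty$ if there is none. Both fix $\infty$.
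\item[(P4)] Each of $\f,\b$ maps every transverse cell order-isomorphically onto an open interval in some $E_C$, whose endpoints in $E_C$ are named. Their values on $E_C$ lie in transverse cells, in point cells or at $\infty$.
\item[(P5)] A cycle meets each line at most once.
\end{enumerate}
The structure $\M_\xi$ is $\emptyset$-interdefinable with the one given by these data.

By (P3), $\f$ and $\b$ are mutually inverse on $B$ wherever their values are not $\infty$, and we write $\f^{-i}:=\b^i$. Let $\Sigma\subseteq B$ be the finite set consisting of the named points of $B$ and their images in $B$ under $\f$ and $\b$. It cuts the lines into finitely many open intervals, called \textbf{pieces}. By (P4), on each piece $\f$ is either constantly $\infty$ or an order isomorphism onto an open interval of a line. The same holds for $\b$.

We order $\M_\xi$ by listing its cells, and $\infty$, one after another.

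\begin{lemma}\label{ismono}
The structure $\M_\xi$ is monotone.
\end{lemma}

\begin{proof}
For an open cell $C$, let $\pi_C:C\to E_C$ send each point to the marked point of its leaf. Over the order and the named sets, $\f$ and $\b$ are interdefinable with the $\pi_C$ and the restrictions of $\f$ to the pieces. All these partial maps $g$ are weakly increasing. On the domain $Y$ of such a $g$, its graph is the conjunction of
\[
\exists x'\in Y\,(x\le x'\wedge g(x')\le y)\quad\text{and}\quad\exists x'\in Y\,(x'\le x\wedge y\le g(x')).
\]
These relations are monotone in $(x,y)$ and in $(y,x)$, respectively.
\end{proof}

A cycle that avoids $\Sigma$ visits pieces $J_0,\dots,J_{k-1}$ in cyclic order, and these lie in distinct lines by (P5). So there are finitely many such cyclic \textbf{itineraries}. Fix one, numbered so that $J_0$ lies in a transverse cell. The set
\[
W:=\{x\in J_0:\ \f^i(x)\in J_i\text{ for }0<i<k,\ \f^k(x)\in J_0\}
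\]
is an open interval. The map $P:=\f^k|_W$ is continuous and increasing; it is the first return map of the flow. By (P5), a point $x\in W$ lies on a cycle $\Gamma_x$ if and only if $P(x)=x$. This cycle is a boundary cycle if and only if $x$ belongs to the boundary $K$, in $W$, of the fixed point set of $P$.

The set $K$ is closed and nowhere dense in $W$. Let $H$ be its convex hull; then $P(H)=H$. The components of $H\setminus K$ are called \textbf{gaps}, and they have both endpoints in $K$. The fixed points of $P$ in a gap form an open and closed subset, so exactly one of $P(x)>x$, $P(x)<x$ and $P(x)=x$ holds throughout the gap. We call this the \textbf{sign} of the gap.

The \textbf{block} of the itinerary is $\bigcup_{i<k}\f^i(H)$. Its points follow the itinerary forever, in both directions. Hence the blocks are pairwise disjoint, invariant under $\f$ and $\b$, and disjoint from $\Sigma$. The blocks and the sets $K$ and $H$ are $\emptyset$-definable.

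\begin{lemma}\label{annulus}
The map $x\mapsto\Gamma_x$ is a monotone bijection from $K$ onto a convex subset of a nest.
\end{lemma}

\begin{proof}
Let $a<c$ be in $K$, and let $T$ be the union of the leaves through $(a,c)$. It is connected, and it is open by transversality. Since $P$ maps $[a,c]$ onto itself, $T\cup\Gamma_a\cup\Gamma_c$ is the union of the arcs of trajectories from $x$ to $P(x)$, for $x\in[a,c]$. This union is compact, because the return time is continuous.

Thus $T$ is a bounded domain with boundary $\Gamma_a\cup\Gamma_c$. So these cycles are nested and $T$ is the annulus between them. As $T$ contains no singularity, they belong to one nest. The members of this nest between them are exactly the $\Gamma_x$ with $x\in K\cap(a,c)$.
\end{proof}

For ease of notation we assume that this bijection is increasing; the other case is symmetric. We use it to transfer the colours of the nest to $K$. If $x\in K$ has a successor in $K$, then the colours of $x$ determine, and are determined by, the sign of the gap above $x$. If $x$ has no successor and is not maximal, then cycles accumulate on $\Gamma_x$ from the outside, and $x$ has no colour. In particular, the colours are $\emptyset$-definable in $\M_\xi$.

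\begin{lemma}\label{maxrank}
The largest rank of a nest equals the largest rank of one of the coloured chains $K$, where an empty maximum is $0$.
\end{lemma}

\begin{proof}
Only finitely many cycles meet $\Sigma$. So, by Lemma \ref{annulus}, each nest $\Lambda$ is a finite ordered sum of single cycles and copies of chains $K$, and each nonempty $K$ occurs in some nest.

We check that $\Lambda$ is Dedekind complete. Let $\Lambda=\Lambda'+\Lambda''$, where both parts are nonempty and $\Lambda'$ has no largest element. Let $V$ be the union of the interiors of the cycles in $\Lambda'$. The boundary of $V$ is compact and invariant, and it lies in a closed annulus bounded by two members of $\Lambda$, which contains no singularity. By the Poincar\'e--Bendixson theorem, the boundary of $V$ contains a cycle $\Gamma$. Its points are limits of points on boundary cycles, so $\Gamma$ is a boundary cycle. It encloses a singularity, so it goes around the annulus. Hence $\Gamma\in\Lambda$, and it is the least element of $\Lambda''$.

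It follows that the summands of $\Lambda$ become $\emptyset$-definable once we name their endpoints. Every automorphism of a summand extends to $\Lambda$ by the identity, also in a saturated model. Now apply Corollary \ref{tools}(4).
\end{proof}

\section{The rank of $\M_\xi$}\label{rank}

We keep the notation of Section \ref{nests}, and let $\MM$ be a saturated elementary extension of $\M_\xi$. Lines, gaps, half-leaves and so on are now taken in $\MM$, unless we call them standard.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Let $\sigma$ be a permutation of $B\cup\{\infty\}$ that fixes $\Sigma\cup\{\infty\}$ pointwise, preserves each line with its order, and commutes with $\f$ and $\b$. Then $\sigma$ extends to an automorphism of $\MM$.
\item Every automorphism of one of the coloured chains $K$ extends to $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All half-leaves are saturated dense orders without endpoints of the same cardinality, so they are isomorphic. For each $e\in E_C$, map the lower and upper half-leaves at $e$ isomorphically onto those at $\sigma(e)$. On tangent cells use the identity.

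(2) If $J$ is a standard gap, then $(J,<,P)$ is isomorphic to $\RR$ with the translation by $1$, $-1$ or $0$, according to its sign. So any two gaps of the same sign in $\MM$ are elementarily equivalent in this language. They are saturated and of the same cardinality, hence isomorphic.

An automorphism of $K$ permutes the gaps and preserves their signs. It therefore extends to an order automorphism of $H$ commuting with $P$. Transport it to each $\f^i(H)$ by $\f^i$, extend it by the identity outside the block, and apply (1).
\end{proof}

\begin{prop}\label{trivial}
Let $E$ be a $\emptyset$-definable convex equivalence relation on $\MM$. Then $E$ is trivial on every half-leaf and on every gap. Moreover, the complement of the blocks in $X$ is a finite union of $\emptyset$-definable sets on each of which $E$ is trivial.
\end{prop}

\begin{proof}
An order automorphism of a half-leaf extends to $\MM$ by the identity. These automorphisms act transitively on the increasing pairs in the half-leaf, so $E$ is trivial there.

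Let $\Omega$ be the countable set $\bigcup_{i\in\ZZ}\f^i(\Sigma)$. Let $K^*$ be the union of the finitely many sets $\f^i(K)$, for all itineraries. We claim that $E$ is trivial on a neighbourhood, in its line, of any $x\in X\setminus(\Omega\cup K^*)$.

For each $i\in\ZZ$ with $\f^i(x)\ne\infty$, the point $\f^i(x)$ lies in a piece, and $\f^i$ maps a neighbourhood of $x$ order-isomorphically onto an interval in this piece. If $\f^i(x)=x$, then $\f^i$ is the identity near $x$. Indeed, for fixed $i$ this is a first-order statement about points outside $K^*$ whose first $|i|$ iterates avoid $\Sigma$, and it holds in $\M_\xi$ by the definition of $K$.

By saturation, there is a single open interval $J\ni x$ on which all these conditions hold, and such that $\f^i(J)\cap\f^j(J)=\emptyset$ whenever $\f^i(x)$ and $\f^j(x)$ are distinct points of $X$. Take any order automorphism of $J$, transport it to the intervals $\f^i(J)$, and extend it by the identity. The result satisfies the hypothesis of Lemma \ref{lift}(1). So $E$ is trivial on $J$, as claimed.

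Let $Y$ be the set of points of $X\setminus K^*$ near which $E$ is not trivial. It is $\emptyset$-definable and contained in $\Omega$. Hence it is finite and disjoint from the blocks. On a standard open interval of a line that avoids $Y\cup K^*$, the relation $E$ is locally trivial, hence trivial by connectedness. This applies to every standard gap. It also applies to the finitely many open intervals that remain of $X$ after removing $Y$, the blocks and the endpoints of the $\f^i(H)$. Both conclusions transfer to $\MM$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Rosiness follows from Lemma \ref{ismono} and Theorem \ref{formula}. Let $\alpha$ be the common maximum in Lemma \ref{maxrank}. We compute ranks in $\MM$ using Proposition \ref{trivial}, Theorem \ref{formula} and Corollary \ref{tools}(2).
\begin{enumerate}
\item[(a)] Suppose $x$ lies in a tangent cell, or in $X$ outside the blocks. Then each relation in $\E(x)$ is trivial, so $\ur(x)\le1$. Named points have rank $0$.
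\item[(b)] A point of $K$ has the same rank in $\MM$ as in the chain $K$, by Lemma \ref{lift}(2) and Corollary \ref{tools}(4).
\item[(c)] If $y$ lies in the gap above $x\in K$, then $\ur(y)\le1+\ur(x)$, with equality when $y\notin\acl(x)$.
\item[(d)] The map $\f$ preserves rank on each block.
\item[(e)] If $z$ lies in a half-leaf at $e\in E_C$, then $\ur(z)\le1+\ur(e)$, with equality when $z\notin\acl(e)$. Here we apply Corollary \ref{tools}(2) to the restriction of $\pi_C$ to the union of the lower, or of the upper, half-leaves.
\end{enumerate}
These cases cover $\MM$, so $\ur(\M_\xi)\le2+\alpha$.

Since $\xi$ is not identically zero, there is an open cell $C$. Applying (e) to a non-algebraic $e\in E_C$ gives $\ur(\M_\xi)\ge2$, which settles the case $\alpha=0$.

Now let $K$ have rank $\alpha>0$, and let $x\in K$ have a successor. Choose $y\notin\acl(x)$ in the gap above $x$, and $z\notin\acl(y)$ in a half-leaf at $\f(y)$. By (c)--(e), $\ur(z)=2+\ur(x)$. Between any two points of $K$ there is a gap, so Corollary \ref{tools}(3) applies to the set of points with a successor in the chain $K$. Thus the supremum of these $\ur(x)$ is $\alpha$, and $\ur(\M_\xi)\ge2+\alpha$.
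\end{proof}

\section{Chains of prescribed rank}\label{chains}

In view of Corollary \ref{realize}, it remains to find colourings of $\NN$ of every rank. We identify $S\subseteq\NN$ with an infinite binary word.

Let $I$ be a countable linear order with least element $0$, and fix an injection $k:I\to\NN$. Choose finite sets $I_2\subseteq I_3\subseteq\cdots$ that contain $0$ and have union $I$. If $I_n=\{\beta_0<\dots<\beta_r\}$, let $w_n$ be the word of length $n^{r+1}$ over the alphabet $I$ whose letter in position $t$, for $0\le t<n^{r+1}$, is $\beta_i$ for the largest $i\le r$ with $n^i\mid t$. In the infinite word $w_2w_3\cdots$, replace each letter $\beta$ by its \textbf{code} $10^{k(\beta)}$. This gives a binary word $S$, and we put $\mathcal W_I:=(\NN,<,S)$.

For $\beta\in I$, we define two convex equivalence relations on $\NN$. We obtain $F_\beta$ by cutting before the code of every letter $\ge\beta$, and $F'_\beta$ by cutting before the code of every letter equal to $\beta$. The relation $F'_\beta$ is $\emptyset$-definable in $\mathcal W_I$, while $F_\beta$ need not be. By construction:
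\begin{itemize}
\item[$(\ast)$] if $\beta<\gamma$ are in $I_n$, then the code of $w_n$ is a union of $F_\gamma$-classes, each containing at least $n$ classes of $F_\beta$ and at least $n-1$ codes of $\beta$.
\end{itemize}
Also, every letter of $I_n$ occurs in $w_n$.

\begin{lemma}\label{lower}
There is an element $a$ of a saturated elementary extension of $\mathcal W_I$ such that $I$ embeds in $I(a/\emptyset)$.
\end{lemma}

\begin{proof}
Each $F'_\gamma$ has infinitely many classes. By $(\ast)$, a nonstandard $F'_\gamma$-class contains infinitely many $F'_\beta$-classes whenever $\beta<\gamma$. Given $\beta_1<\dots<\beta_r$, we can thus choose classes $e_r\supseteq\dots\supseteq e_1$ of $F'_{\beta_r},\dots,F'_{\beta_1}$, in this order, with $e_i\notin\acl(e_{i+1},\dots,e_r)$. By compactness, there is an $a$ such that all $a/F'_\beta$ are non-algebraic and $a/F'_\beta\notin\acl(a/F'_\gamma)$ for all $\beta<\gamma$. Now apply \eqref{strict}.
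\end{proof}

For the upper bound, let $I=\alpha\ge1$ be a countable ordinal. Let $F_{-1}$ be equality and let $F_\alpha$ have a single class.

Two words are \textbf{$m$-equivalent} if they satisfy the same sentences of quantifier rank at most $m$. We use three standard consequences of Ehrenfeucht--Fra\"\i ss\'e games.
\begin{itemize}
\item Finite and infinite concatenation respect $m$-equivalence.
\item The words $u^n$ and $u^{n'}$ are $m$-equivalent for $n,n'\ge2^m$.
\item For each formula $\phi(x,y)$ there is an $m$ such that the truth of $\phi(x,y)$, for $x<y$, depends only on the $m$-equivalence classes of the words $[0,x)$, $[x,y)$ and $[y,\infty)$.
\end{itemize}

\begin{lemma}\label{middle}
Let $E$ be a $\emptyset$-definable convex equivalence relation on $\mathcal W_\alpha$, and let $0\le\beta\le\alpha$. Then there are $\gamma$ with $-1\le\gamma<\beta$ and $c\in\NN$ such that the following holds for every $F_\beta$-class $Z$. List the $F_\gamma$-classes in $Z$ as $u_0<u_1<\cdots$. If an $E$-class meets more than $2c+2$ of them, then it contains the first point of $u_c$.
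\end{lemma}

\begin{proof}
Choose $m$ as above for the formula defining $E$. Let $D$ be the finite set consisting of $0$, $\beta$, $\alpha$, and of $\delta$ and $\delta+1$ for each $\delta<\alpha$ with $k(\delta)<2^m$. The \textbf{floor} of a letter is the largest element of $D$ not exceeding it. Distinct letters with the same floor both have $k\ge2^m$, so their codes are $m$-equivalent.

We claim, for each $s\in D\setminus\{\alpha\}$, that the $m$-equivalence class of an $F_s$-class depends only on the floor of its first letter, with finitely many exceptions. We have just seen this for $s=0$. Let $s'<\alpha$ be the successor of $s$ in $D$. By $(\ast)$, all but finitely many $F_{s'}$-classes consist of an $F_s$-class with the same first letter, followed by at least $2^m$ classes of $F_s$ whose first letters have floor $s$. So the claim passes from $s$ to $s'$.

Let $\gamma$ be the predecessor of $\beta$ in $D\cup\{-1\}$. Then all but finitely many of the $F_\gamma$-classes that are not first in their $F_\beta$-class are $m$-equivalent to one fixed word. For $\gamma\ge0$ this follows from the claim, and for $\gamma=-1$ they are all the word $0$. Hence there is a $c_0$, independent of $Z$, such that all $u_i$ with $i\ge c_0$ are $m$-equivalent.

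Put $c:=c_0+2^m$, and let $x_i$ be the first point of $u_i$. Consider the indices $i\ge c$ for which $u_{i+c}$ exists. The $m$-equivalence classes of $[0,x_i)$, $[x_i,x_{i+1})$ and $[x_{i+1},\infty)$ are the same for all these $i$. So $E(x_i,x_{i+1})$ holds for all of them or for none. An $E$-class meeting more than $2c+2$ of the $u_j$ contains such a pair $x_i,x_{i+1}$, and therefore contains $x_c$.
\end{proof}

\begin{prop}\label{words}
If $1\le\alpha<\omega_1$, then $\ur(\mathcal W_\alpha)=\alpha$. If $I$ is not well-ordered, then $\ur(\mathcal W_I)=\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{lower} and Theorem \ref{formula}, only the inequality $\ur(\mathcal W_\alpha)\le\alpha$ needs proof. We work in a saturated elementary extension of the expansion of $\mathcal W_\alpha$ by all the $F_\beta$, and write $\acl^+$ for algebraic closure in this expansion. Types and the chains $\E(a)$ refer to the original language.

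Fix a $1$-type. It has a realization $a$ such that
\begin{equation}\label{gen}
a/E\notin\acl^+(a/E')\quad\text{whenever }E\subsetneq E'\text{ in }\E(a).
\end{equation}
Indeed, each $E'$-class contains infinitely many $E$-classes. So for finitely many relations we can choose the classes from the coarsest down, as in Lemma \ref{lower}, and compactness does the rest.

For $E\in\E(a)$, let $h(E)$ be the least $\beta$, with $-1\le\beta\le\alpha$, such that $[a]_{\overline E}$ meets only finitely many $F_\beta$-classes. We claim that $h$ is strictly increasing.

Let $E\subsetneq E'$. The class $[a]_{E'}$ is infinite and extends beyond $[a]_E$ on both sides. So $[a]_{\overline E}\subseteq[a]_{\overline{E'}}$, and $\beta:=h(E')$ satisfies $\beta\ge0$ and $\beta\ge h(E)$. Suppose that $h(E)=\beta$, and take $\gamma$ and $c$ from Lemma \ref{middle} for $\overline E$ and $\beta$. Then $[a]_{\overline E}$ meets infinitely many $F_\gamma$-classes inside a single $F_\beta$-class $Z$. The conclusion of Lemma \ref{middle} is first-order, so $a/E$ is definable from $Z$ in the expansion. But $Z$ is one of the finitely many $F_\beta$-classes meeting $[a]_{\overline{E'}}$. This contradicts \eqref{gen} and proves the claim.

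Since $I(a/\emptyset)$ omits the largest element of $\E(a)$, the map $h$ embeds it in $\{-1\}\cup\alpha$. If $\alpha$ is infinite, this set has order type $1+\alpha=\alpha$. If $\alpha$ is finite, then the $F_0$-classes have bounded size, so $h$ omits the value $0$ and only $\alpha$ values remain. In both cases $\ur(a)\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B, Lemma \ref{ismono} and Corollary \ref{tools}(1), the rank of $\M_\xi$ is $\infty$ or a countable ordinal $\ge2$. The field $\rho$ has no boundary cycles, so it gives rank $2$. Every other value in question has the form $2+\alpha$ with $1\le\alpha<\omega_1$ or $\alpha=\infty$. By Proposition \ref{words}, there is an $S\subseteq\NN$ such that $(\NN,<,S)$ has rank $\alpha$. The field $\xi$ that Corollary \ref{realize} provides for $S$ then satisfies $\ur(\M_\xi)=2+\alpha$, by Theorem B.
\end{proof}

\section{Final questions and remarks}\label{final}

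\begin{enumerate}
\item In Corollary \ref{realize} the limit cycles tend to infinity. For $C^\infty$ fields they may also accumulate on a cycle. Indeed, Theorem A applies to $\rho(x)+u(|x|^2)\,x$ for every smooth $u$ with $u(0)\ne0=u(1)$. The zero set of $u$ in $(0,1)$ may be, for instance, a convergent sequence together with its limit, or a Cantor set.
\item By Lemma \ref{ismono} and \cite[Proposition 4.2]{Si}, every $\M_\xi$ is dp-minimal. So neither rosiness nor dp-minimality detects the finiteness of the set of boundary cycles.
\item The examples of Corollary \ref{realize} are not definable in any o-minimal expansion of $\RR_{\rm an}$: such an expansion would define $\Psi$, and hence the zero set of $u$. Does every vector field on $\RR^2$ definable in an o-minimal expansion of $\RR_{\rm an}$ have finitely many limit cycles? Our results do not settle this, and they do not bear on Dulac's problem for polynomial fields or for analytic fields on the sphere.
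\end{enumerate}

\end{document}
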